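\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newcounter{enumx}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title[Littlewood-Richardson coefficients with fixed sum]
{A universality theorem for Littlewood-Richardson coefficients with
fixed sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Speyer asked whether the Littlewood-Richardson coefficient
$c^\nu_{\lambda,\pi-\lambda}$ of $GL_n$ is an L-log-concave function
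of $\lambda$. We show that this holds for all $\pi,\nu$ if and only
if $n\le3$. We then prove that, when $n$ is unrestricted, every
finite sequence of positive integers occurs up to a constant factor
as the values of such a function on a line whose direction is a
vector of zeros and ones.
\end{abstract}

\section{Introduction}

A nonnegative function on a lattice is log-concave along a line if
the square of each of its values there is at least the product of the
two neighbouring values. Discrete convex analysis supplies a stronger
notion, L-log-concavity, which compares $f(x)f(y)$ with $f(x')f(y')$
whenever $x',y'$ have the same sum as $x,y$ and lie between them with
respect to every root of $GL_n$.

This notion is the main tool in Speyer's proof \cite{Sp26} of the
conjecture of Lam, Postnikov and Pylyavskyy. He fixes the sum $\pi$
of the two lower indices of a Littlewood-Richardson coefficient,
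together with its upper index $\nu$, and writes
$$f_{\pi,\nu}(\lambda)=c^\nu_{\lambda,\pi-\lambda}$$
as a sum of L-log-concave functions. Since the property does not pass
to sums, he asks in \cite[Section 2]{Sp26} whether $f_{\pi,\nu}$
itself is L-log-concave.

We settle this question. The answer is yes for $n\le3$ and no for
every $n\ge4$ (Theorem \ref{thm:answer}). One might still hope for
log-concavity, or at least unimodality, along lines, and in
particular along the lines in the directions of vectors of zeros and
ones. Our main result (Theorem \ref{thm:univ}) excludes every
statement of this kind: on such a line the values of $f_{\pi,\nu}$
can be made proportional to any prescribed finite sequence of
positive integers. This also strengthens the counterexamples of
Chindris, Derksen and Weyman \cite{CDW07} to Okounkov's log-concavity
conjecture.

The two theorems are proved in Section \ref{sec:q} and Section
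\ref{sec:u}, each of which opens with an account of the earlier work
relevant to it.

\tableofcontents

\section{Preliminaries}

See \cite{Fu97}, \cite{Ma95} for Section \ref{sec:pre:lr},
\cite{KT99}, \cite{Bu00} for Section \ref{sec:pre:hive}, and
\cite{Sp26} for Section \ref{sec:pre:L}.

\subsection{Littlewood-Richardson coefficients}\label{sec:pre:lr}

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. We put
$\one_I=\sum_{i\in I}e_i$ for $I\subset\{1,\dots,n\}$, and
$\one=e_1+\dots+e_n$. The sum of the entries of $\lambda\in\Z^n$ is
written $|\lambda|$. A vector is dominant if its entries weakly
decrease, and is a partition if they are moreover nonnegative. The
rectangle with $r$ rows of length $w$ is written $(w^r)$.

For dominant $\lambda$, let $V_\lambda$ be the simple rational
$GL_n(\C)$-module of highest weight $\lambda$. The multiplicity of
$V_\nu$ in $V_\lambda\otimes V_\mu$ is denoted by
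$c^\nu_{\lambda,\mu}$; we set it to zero if an index is not dominant.
Let $\langle\,,\rangle$ be the inner product on symmetric functions
for which the Schur functions $s_\lambda$ are orthonormal. We shall
need the following facts.
\begin{enumerate}
\setlength{\itemsep}{.3ex}
\item
$c^\nu_{\lambda,\mu}=c^\nu_{\mu,\lambda}
=c^{\nu+(a+b)\one}_{\lambda+a\one,\,\mu+b\one}$ for $a,b\in\Z$.

\item
For partitions, $c^\nu_{\lambda,\mu}=\langle s_\lambda
s_\mu,s_\nu\rangle$. This number is unchanged by appending zeros, and
vanishes unless $\lambda,\mu\subset\nu$ and $|\lambda|+|\mu|=|\nu|$.

\item
$\langle s_\lambda F,s_\nu\rangle=\langle F,s_{\nu/\lambda}\rangle$
for every symmetric function $F$, where $s_{\nu/\lambda}=0$ unless
$\lambda\subset\nu$.

\item
A skew Schur function is unchanged when its diagram is translated. If
the diagram is a union of pieces no two of which share a row or a
column, it is the product of the skew Schur functions of the pieces.

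\item
The map $s_\lambda\mapsto s_{\lambda'}$, where $\lambda'$ is the
conjugate partition, is a ring automorphism and an isometry.

\item
The map $\Delta s_\nu=\sum_\lambda s_\lambda\otimes s_{\nu/\lambda}$
is a ring homomorphism, and $\langle F,GH\rangle=\langle\Delta
F,G\otimes H\rangle$.

\item
If $\alpha\subset R=(p^k)$, then $s_{R/\alpha}=s_{\alpha^\vee}$ with
$\alpha^\vee=(p-\alpha_k,\dots,p-\alpha_1)$, and
$V_{\alpha^\vee}\cong V_\alpha^*\otimes\det^p$ as $GL_k(\C)$-modules.

\item
(Pieri rule) $s_{(a)}s_{(b)}=\sum_{i=0}^{\min(a,b)}s_{(a+b-i,\,i)}$.

\item
(Littlewood-Richardson rule) For partitions
$\lambda,\mu,\nu\in\Z^n$, the number $c^\nu_{\lambda,\mu}$ counts the
lower triangular $n\times n$ matrices $(t_{ij})$ of nonnegative
integers with row sums $\nu_i-\lambda_i$ and column sums $\mu_j$ such
that
\begin{align*}
  & (C_{ij}) \quad \lambda_{i+1}+\sum_{l\le j}t_{i+1,l}
    \le \lambda_i+\sum_{l<j}t_{il} && (i<n), \\
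  & (B_{ij}) \quad \sum_{l\le i}t_{l,j+1}\le\sum_{l<i}t_{lj} && (j<n).
\end{align*}
\end{enumerate}
In the last item $t_{ij}$ is the number of letters $j$ in row $i$ of
a tableau of shape $\nu/\lambda$. The conditions $(C_{ij})$ say that
its columns strictly increase, and the conditions $(B_{ij})$ that its
reading word is a lattice word.

\subsection{Hives}\label{sec:pre:hive}

A hive of size $k\ge1$ is a real function $H$ on the triangle
$\{(i,j)\in\Z_{\ge0}^2\mid i+j\le k\}$ such that $H(0,0)=0$ and
\begin{equation}\label{eqn:hive}
\begin{split}
  H(i+1,j)+H(i,j+1) & \ge H(i,j)+H(i+1,j+1), \\
  H(i,j)+H(i,j+1) & \ge H(i-1,j+1)+H(i+1,j), \\
  H(i,j)+H(i+1,j) & \ge H(i+1,j-1)+H(i,j+1),
\end{split}
\end{equation}
each inequality being imposed whenever its four points lie in the
triangle. The boundary of $H$ is the triple $(\alpha,\beta,\gamma)$
given, for $1\le i\le k$, by
\begin{equation*}
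\begin{split}
  & \alpha_i=H(i,0)-H(i-1,0), \\
  & \beta_i=H(k-i,i)-H(k-i+1,i-1), \\
  & \gamma_i=H(0,i)-H(0,i-1).
\end{split}
\end{equation*}
By \cite{KT99}, for partitions $\alpha,\beta,\gamma\in\Z^k$ there are
exactly $c^\gamma_{\alpha,\beta}$ integer valued hives with this
boundary.

\subsection{L-log-concave functions}\label{sec:pre:L}

For $x,y\in\Z^n$, let $\Pi(x,y)$ be the set of $z\in\Z^n$ such that
$$\min(x_i-x_j,\,y_i-y_j)\le z_i-z_j\le\max(x_i-x_j,\,y_i-y_j)
  \quad\text{for all $i,j$}.
$$
It contains the lattice points of the segment from $x$ to $y$, as
well as the coordinatewise maximum $x\vee y$ and minimum $x\wedge y$.

A function $f:\Z^n\to\R_{\ge0}$ is L-log-concave if
$f(x+\one)=r f(x)$ for some constant $r>0$ and
\begin{equation}\label{eqn:L}
  f(x')f(y')\ge f(x)f(y)
  \quad\text{whenever $x'+y'=x+y$, $x'\in\Pi(x,y)$}.
\end{equation}
Such a function is log-concave along every line and satisfies
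\begin{equation}\label{eqn:super}
  f(x\vee y)f(x\wedge y)\ge f(x)f(y).
\end{equation}

A set $K\subset\Z^n$ is L-convex if $\Pi(x,y)\subset K$ for all
$x,y\in K$. Any set defined by inequalities of the form
$x_i-x_j\le\text{const}$ is L-convex, and the indicator function of
an L-convex set is L-log-concave. We use the following theorem of
Speyer \cite[Theorem 5.1]{Sp26}.

\begin{thm}\label{thm:marginal}
Let $K\subset\Z^n\times\Z^m$ be L-convex and suppose that its
projection to $\Z^n$ has finite fibers. Then
$x\mapsto\#\{z\mid(x,z)\in K\}$ is L-log-concave.
\end{thm}

\section{Speyer's question}\label{sec:q}

Lam, Postnikov and Pylyavskyy \cite{LPP07} proved that the product
$s_\lambda s_\mu$ increases in the Schur order when $\lambda,\mu$ are
replaced by their join and meet, or by their rounded midpoints. Their
conjecture, recorded in \cite{DP07}, extends this to all pairs with
the same sum that lie in $\Pi(\lambda,\mu)$. Speyer \cite{Sp26}
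proved it by means of new combinatorial objects, the skeps. His
method has since been extended to skew shapes by Le and Nguyen
\cite{LN26} and to a four functions theorem by Liu \cite{Li26}.

Speyer's theorem amounts to the inequality \eqref{eqn:L} for
$f_{\pi,\nu}$ in the case $x+y=\pi$. His question is whether this
restriction on $x+y$ can be removed.

\smallskip

After fixing notation in Section \ref{sec:q:f}, we compute
$f_{\pi,\nu}$ for $n\le3$ in Section \ref{sec:q:3} and on a family of
planes for $n=4$ in Section \ref{sec:q:4}. The answer follows from
these two computations.

\subsection{The function $f_{\pi,\nu}$}\label{sec:q:f}

Let $\pi,\nu\in\Z^n$ be dominant with $|\pi|=|\nu|$. Define
\begin{equation}
  f_{\pi,\nu}:\Z^n\to\Z_{\ge0}, \quad
  \lambda\mapsto c^\nu_{\lambda,\pi-\lambda}.
\end{equation}
It vanishes unless
\begin{equation}\label{eqn:dom}
  0\le\lambda_i-\lambda_{i+1}\le\pi_i-\pi_{i+1}, \quad 1\le i<n,
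\end{equation}
and by \ref{sec:pre:lr}.(1) it satisfies
\begin{equation}\label{eqn:sym}
  f_{\pi,\nu}(\lambda+\one)=f_{\pi,\nu}(\lambda)
  =f_{\pi,\nu}(\pi-\lambda).
\end{equation}

\subsection{The case $n\le3$}\label{sec:q:3}

\begin{prop}\label{prop:three}
If $n\le3$, then $f_{\pi,\nu}$ is L-log-concave.
\end{prop}

\begin{proof}
For $n=1$ the function is constant. For $n=2$ put $b=\pi_1-\nu_1$. By
\ref{sec:pre:lr}.(1)(8) the function is zero if $b<0$, and otherwise
is the indicator function of the L-convex set
$b\le\lambda_1-\lambda_2\le\pi_1-\pi_2-b$.

Let $n=3$ and let $\lambda$ satisfy \eqref{eqn:dom}. We claim that
$f_{\pi,\nu}(\lambda)$ is the number of integers $z$ such that
\begin{equation}\label{eqn:three}
\begin{array}{rcccl}
  \max(\nu_2-\nu_1,\;\pi_2-\nu_1) & \le & z-\lambda_1 & \le & 0, \\
  \max(0,\;\nu_2-\pi_2) & \le & z-\lambda_2 & \le & \pi_1-\nu_1, \\
  \max(\pi_1-\nu_1,\;\nu_3-\pi_3) & \le & z-\lambda_3 & \le & \nu_2-\pi_3.
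\end{array}
\end{equation}
Both numbers are invariant under the translations in
\ref{sec:pre:lr}.(1), so we may suppose that $\lambda$, $\pi-\lambda$
and $\nu$ are partitions. The lower triangular integer matrices with
the row and column sums required by \ref{sec:pre:lr}.(9) are
$$\begin{pmatrix}
  \nu_1-\lambda_1 & 0 & 0 \\
  z-\lambda_2 & \nu_2-z & 0 \\
  \pi_1-\nu_1+\lambda_2-z & \pi_2-\nu_2-\lambda_2+z & \pi_3-\lambda_3
  \end{pmatrix}, \quad z\in\Z.
$$
The first line of \eqref{eqn:three} consists of $(B_{21})$,
$(B_{31})$ and $(C_{11})$. The second says that
$t_{21},t_{32},t_{31}\ge0$. The third consists of $(C_{21})$,
$(C_{22})$ and $(B_{32})$. The remaining conditions $(C_{ij})$ say
that $\nu$ is dominant, and the remaining conditions $(B_{ij})$ read
$0\le0$. Finally, $(B_{21})$ and $(B_{32})$ give $t_{11}\ge t_{22}\ge
t_{33}\ge0$. This proves the claim.

The pairs $(\lambda,z)$ satisfying \eqref{eqn:dom} and
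\eqref{eqn:three} form an L-convex subset of $\Z^3\times\Z$, so
Theorem \ref{thm:marginal} applies.
\end{proof}

\begin{rem}
The proposition is implicit in \cite{Sp26}: for $n\le3$ the sum which
expresses $f_{\pi,\nu}$ there has only one term.
\end{rem}

\subsection{The case $n\ge4$}\label{sec:q:4}

For a positive integer $M$, set
\begin{equation}\label{eqn:data}
  \rho=(3,2,1,0), \quad \pi=2M\rho, \quad \nu=M(4,3,3,2).
\end{equation}

\begin{prop}\label{prop:four}
For integers $0\le a,b\le M$ we have
$$f_{\pi,\nu}(M\rho+ae_1+be_2)=
  \begin{cases}
    \dbinom{M-a-b+2}{2}, & a+b\le M, \\[1ex]
    0, & a+b>M.
  \end{cases}
$$
\end{prop}

\begin{proof}
Both $\lambda=(3M+a,2M+b,M,0)$ and $\pi-\lambda=(3M-a,2M-b,M,0)$ are
partitions. In \ref{sec:pre:lr}.(9) the row sums are $M-a$, $M-b$,
$2M$, $2M$. Condition $(C_{22})$ reads $3M-t_{33}\le3M-t_{22}$ and
condition $(B_{32})$ reads $t_{33}\le t_{22}$, so $t_{22}=t_{33}$.
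Calling this entry $p$ and putting $u=t_{31}$, we find that the
matrix is
$$\begin{pmatrix}
  M-a & 0 & 0 & 0 \\
  M-b-p & p & 0 & 0 \\
  u & 2M-u-p & p & 0 \\
  M+b+p-u & u-b & M-p & 0
  \end{pmatrix}.
$$
The conditions $t_{22}\ge0$, $(B_{31})$ and $(B_{42})$ are
\begin{equation}\label{eqn:four}
  p\ge0, \quad a+b+p\le u\le M.
\end{equation}
They make all entries nonnegative. They also imply
\begin{align*}
  & (C_{11})\;\; -p\le a, && (C_{21})\;\; u\le M+b,
    && (C_{31})\;\; b+p\le u, \\
  & (C_{32})\;\; p\le u, && (C_{33})\;\; p\le M,
    && (B_{21})\;\; p\le M-a, \\
  & (B_{41})\;\; a+p\le u, && (B_{43})\;\; 0\le p,
\end{align*}
and the conditions not yet mentioned hold identically. It remains to
count the integer solutions $(p,u)$ of \eqref{eqn:four}, which gives
the formula.
\end{proof}

\begin{exam}\label{exam:small}
For $M=1$ the proposition says
$$c^{4332}_{4210,\,2210}=c^{4332}_{3310,\,3110}=1, \quad
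  c^{4332}_{3210,\,3210}=3, \quad c^{4332}_{4310,\,2110}=0.
$$
Thus the support of $f_{\pi,\nu}$ contains $(4,2,1,0)$ and
$(3,3,1,0)$ but not their maximum.
\end{exam}

The two propositions together answer the question.

\begin{thm}\label{thm:answer}
The functions $f_{\pi,\nu}$ on $\Z^n$ are all L-log-concave if and
only if $n\le3$. Moreover, for each $n\ge4$,
\begin{enumerate}
\setlength{\itemsep}{.3ex}
\item
the support of $f_{\pi,\nu}$ need not be L-convex;

\item
for every $\varepsilon>0$ there are $\pi,\nu,x,y$ such that
$f=f_{\pi,\nu}$ satisfies
$$0<f(x\vee y)f(x\wedge y)<\varepsilon f(x)f(y).$$
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:three} and \eqref{eqn:super} it is enough to
prove (1) and (2), and by appending zeros we may take $n=4$. Example
\ref{exam:small} gives (1). For (2), use \eqref{eqn:data} with
$M=2a$, and let $x=M\rho+ae_1$, $y=M\rho+ae_2$. By Proposition
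\ref{prop:four},
$$\frac{f(x\vee y)f(x\wedge y)}{f(x)f(y)}
  =\binom{2a+2}{2}\Big/\binom{a+2}{2}^2,
$$
which is positive and tends to zero as $a\to\infty$.
\end{proof}

\section{Universality along lines}\label{sec:u}

The inequality violated in Theorem \ref{thm:answer} involves four
points which are not collinear, so it leaves open the behaviour of
$f_{\pi,\nu}$ along lines. There are reasons to expect log-concavity
there. Okounkov \cite{Ok03} showed that multiplicities are
log-concave asymptotically, and conjectured the exact statement for
Littlewood-Richardson coefficients. Huh, Matherne, M\'esz\'aros and
St.~Dizier \cite{HMMS22} proved it for Kostka numbers when the weight
moves along a root. By Speyer's theorem, $f_{\pi,\nu}$ is unimodal on
every line through $\pi/2$.

Okounkov's conjecture was disproved by Chindris, Derksen and Weyman
\cite{CDW07}, and theirs is the work closest to this section. They
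stretch a triple of partitions, so that $\pi$ and $\nu$ both vary,
and obtain sequences which are not log-concave from the
semi-invariants of the Kronecker quiver with three arrows. We borrow
from them the idea of using this quiver; the numbers $A(k,p)$ below
are the dimensions of its spaces of semi-invariants. What we add is
that $\pi$ and $\nu$ can be held fixed, that the direction can be
taken to be some $\one_I$, and that every positive sequence is then
obtained, exactly up to a constant factor.

\smallskip

Sections \ref{sec:u:jux} and \ref{sec:u:real} show that the sequences
in question are closed under products and include certain inner
products of rectangular Schur functions. Among the latter, Section
\ref{sec:u:concave} finds enough to build every strictly log-concave
sequence, and Section \ref{sec:u:convex} finds sequences which are as
log-convex as we please. The theorem follows in Section
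\ref{sec:u:thm} by multiplying the two kinds.

\subsection{Juxtaposition of triples}\label{sec:u:jux}

By a triple of length $r$ we mean $T=(\lambda,\mu,\nu)$ with
$\lambda,\mu,\nu\in\Z^r$ dominant and $|\lambda|+|\mu|=|\nu|$. We
write $c(T)=c^\nu_{\lambda,\mu}$.

Let $T_t=(\lambda^t,\mu^t,\nu^t)$, $1\le t\le l$, be triples of
lengths $r_t$. Fix a permutation $\sigma$ of $\{1,\dots,l\}$ and a
positive integer $B$ bounding the absolute values of all entries. Put
$$a_t=2(l+1)(l+1-t)B, \quad b_{\sigma(t)}=2(l+1-t)B,$$
and
$$\tilde\lambda^t=\lambda^t+a_t\one, \quad
  \tilde\mu^t=\mu^t+b_t\one, \quad
  \tilde\nu^t=\nu^t+(a_t+b_t)\one.
$$
The juxtaposition of $T_1,\dots,T_l$ along $\sigma$ consists of the
three concatenations
\begin{equation}\label{eqn:jux}
  \lambda=(\tilde\lambda^1,\dots,\tilde\lambda^l), \quad
  \mu=(\tilde\mu^{\sigma(1)},\dots,\tilde\mu^{\sigma(l)}), \quad
  \nu=(\tilde\nu^1,\dots,\tilde\nu^l).
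\end{equation}
Observe that only the blocks of $\mu$ are permuted, and that the
added constants depend only on $l,\sigma,B$.

The next lemma is an elementary case of the factorization of
Littlewood-Richardson coefficients studied in \cite{KTT09}.

\begin{lem}\label{lem:jux}
The juxtaposition \eqref{eqn:jux} is a triple of partitions, and
$c^\nu_{\lambda,\mu}=\prod_tc(T_t)$.
\end{lem}

\begin{proof}
The entries of $\tilde\mu^t$ lie in $[b_t-B,\,b_t+B]$, so $\mu$ is a
partition. Since $2B\le b_t\le2lB$, the entries of $\tilde\lambda^t$
lie in $[a_t-B,\,a_t+B]$ and those of $\tilde\nu^t$ lie in
$[a_t+B,\,a_t+(2l+1)B]$. For $t>1$ we have $a_t+(2l+1)B=a_{t-1}-B$.
Hence $\lambda\subset\nu$ are partitions, and no two of the $l$
pieces of $\nu/\lambda$ share a row or a column. By
\ref{sec:pre:lr}.(2)-(4),
$$c^\nu_{\lambda,\mu}
  =\Big\langle\prod_ts_{\tilde\nu^t/\tilde\lambda^t},\,s_\mu\Big\rangle
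  =\sum_{\kappa^1,\dots,\kappa^l}
   \Big\langle\prod_ts_{\kappa^t},\,s_\mu\Big\rangle
   \prod_tc^{\tilde\nu^t}_{\tilde\lambda^t,\kappa^t},
$$
where $\kappa^t$ runs over the partitions of $|\tilde\mu^t|$ with at
most $r_t$ parts.

By \ref{sec:pre:lr}.(3), the last inner product vanishes unless
$\kappa^{\sigma(1)}\subset\mu$. In that case $\kappa^{\sigma(1)}$ is
contained in the first block $\tilde\mu^{\sigma(1)}$ of $\mu$, and
having the same size it equals this block. The diagram
$\mu/\kappa^{\sigma(1)}$ is then a translate of the diagram of
$(\tilde\mu^{\sigma(2)},\dots,\tilde\mu^{\sigma(l)})$. Repeating the
argument, we see that the inner product is $1$ if
$\kappa^t=\tilde\mu^t$ for all $t$ and is $0$ otherwise. Now apply
\ref{sec:pre:lr}.(1).
\end{proof}

\subsection{Realizable sequences}\label{sec:u:real}

Fix $N\ge1$. Unless otherwise stated, $k$ runs over $0,1,\dots,N$.

\begin{defn}
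A sequence $(m_k)$ of positive integers is realizable if there are
$n\ge1$, vectors $\pi,\nu,\lambda\in\Z^n$ and a subset
$I\subset\{1,\dots,n\}$ such that
$f_{\pi,\nu}(\lambda+k\one_I)=m_k$ for all $k$.
\end{defn}

Equivalently, $m_k=c(T(k))$ for triples of the form
\begin{equation}\label{eqn:real}
  T(k)=(\lambda+k\one_I,\;\mu-k\one_I,\;\nu).
\end{equation}
When we juxtapose triples depending on $k$, we use the same bound $B$
for all $k$.

\begin{prop}\label{prop:product}
If $(m_k)$ and $(m'_k)$ are realizable, so are $(m_km'_k)$ and
$(m_{N-k})$.
\end{prop}

\begin{proof}
Juxtaposing two families of the form \eqref{eqn:real} along the
identity gives another such family, so the first claim follows from
Lemma \ref{lem:jux}. For the second, \eqref{eqn:sym} gives
$m_{N-k}=f_{\pi,\nu}(\pi-\lambda-N\one_I+k\one_I)$.
\end{proof}

The freedom to choose $\sigma$ lets us move different rows of
$\lambda$ and $\mu$.

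\begin{lem}\label{lem:align}
Let $T(k)=(\lambda+k\one_I,\,\mu-k\one_J,\,\nu)$ be triples of length
$r$ with $c(T(k))>0$. Then the sequence $c(T(k))$ is realizable.
\end{lem}

\begin{proof}
Since $T(0)$ and $T(1)$ are triples, $I$ and $J$ have the same
cardinality. Choose a permutation $w$ of $\{1,\dots,r\}$ with
$w(I)=J$. For $1\le j\le r$ define a triple of length one by
$$U_j(k)=\begin{cases} (k,-k,0), & j\in J, \\ (0,0,0), & j\notin J,
  \end{cases}
$$
so that $c(U_j(k))=1$. Juxtapose $T(k),U_1(k),\dots,U_r(k)$, taking
the second components in the order $U_{w(1)},\dots,U_{w(r)},T$.

The result has length $2r$. When $k$ increases by one, its first
component increases by $(\one_I,\one_J)$, its second component
decreases by $(\one_{w^{-1}(J)},\one_J)=(\one_I,\one_J)$, and its
third component does not change. It is therefore of the form
\eqref{eqn:real}, and its coefficient is $c(T(k))$ by Lemma
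\ref{lem:jux}.
\end{proof}

A moving rectangle is a family of partitions
$R(k)=((w+\epsilon k)^r)$ with $w\ge0$, $r\ge1$ and
$\epsilon\in\{0,1\}$ independent of $k$.

\begin{prop}\label{prop:rect}
Let $R_1,\dots,R_a$ and $R'_1,\dots,R'_b$ be moving rectangles. If
$$m_k=\Big\langle\prod_{i=1}^as_{R_i(k)},\;
  \prod_{j=1}^bs_{R'_j(k)}\Big\rangle
$$
is positive for all $k$, then $(m_k)$ is realizable.
\end{prop}

\begin{proof}
Write $R_i(k)=(w_i(k)^{r_i})$ and $R'_j(k)=(w'_j(k)^{r'_j})$, and let
$L$ be an integer bounding all the widths $w_i(k),w'_j(k)$.

Let $\kappa$ and $\mu(k)$ be the partitions consisting of $b$ blocks
of equal entries, the $j$-th block having length $r'_j$ and entries
$$(b-j)L \quad\text{and}\quad (b-j)L+w'_j(k),$$
respectively. Then $s_{\mu(k)/\kappa}=\prod_js_{R'_j(k)}$ by
\ref{sec:pre:lr}.(4).

Let $\nu$ and $\lambda(k)$ begin with $a$ blocks of equal entries,
the $i$-th block having length $r_i$ and entries
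$$(a+b+1-i)L \quad\text{and}\quad (a+b+1-i)L-w_i(k),$$
respectively. Complete $\nu$ by the entries of $\kappa$, and complete
$\lambda(k)$ by zeros. These are partitions, and
$s_{\nu/\lambda(k)}=s_\kappa\prod_is_{R_i(k)}$, again by
\ref{sec:pre:lr}.(4). Applying \ref{sec:pre:lr}.(3) twice,
$$m_k=\Big\langle s_\kappa\prod_is_{R_i(k)},\,s_{\mu(k)}\Big\rangle
  =c^\nu_{\lambda(k),\mu(k)}.
$$
Append zeros to $\mu(k)$ to give it the length of $\nu$. By
construction $\mu(k)=\mu(0)+k\one_I$ and
$\lambda(k)=\lambda(0)-k\one_J$ for certain sets $I,J$. So Lemma
\ref{lem:align} applies to the triples $(\mu(k),\lambda(k),\nu)$.
\end{proof}

\begin{exam}\label{exam:kink}
By the Pieri rule, $\langle
s_{(a)}s_{(b)},\,s_{(a)}s_{(b)}\rangle=1+\min(a,b)$. Let $j\ge1$ and
$0\le s\le N$, and take $a=j-1+k$, $b=j-1+s$. It follows that the
sequence
$$m_k=j+\min(k,s)$$
is realizable. The case $s=0$ gives all constant sequences.
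\end{exam}

\subsection{The monoid $\CR$}\label{sec:u:concave}

Let $\CR\subset\Q_{>0}^N$ be the set of the ratio vectors
$$(m_1/m_0,\;m_2/m_1,\;\dots,\;m_N/m_{N-1})$$
of all realizable sequences. We multiply and divide such vectors
entrywise. By Proposition \ref{prop:product} and Example
\ref{exam:kink}, $\CR$ is a submonoid of $\Q_{>0}^N$, and it is
stable under
\begin{equation}\label{eqn:rev}
  (r_1,\dots,r_N)\mapsto(r_N^{-1},\dots,r_1^{-1}).
\end{equation}

\begin{lem}\label{lem:above}
Let $0\le s\le N$. Then $\CR$ contains every $r\in\Q_{>0}^N$ such
that $r_1>\dots>r_s>1$ and $r_k=1$ for $k>s$.
\end{lem}

\begin{proof}
We use induction on $s$, the case $s=0$ being the unit of $\CR$. Let
$s\ge1$ and write $r_s=u/v$ with integers $u>v>0$. For an integer
$m\ge N$, multiply together the sequences $j+\min(k,s)$ of Example
\ref{exam:kink} for
$$mv-s+1\le j\le mu-s.$$
The ratio vector $q\in\CR$ of the product has $q_k=1$ for $k>s$ and
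$$q_k=\prod_j\frac{j+k}{j+k-1}=\frac{mu-s+k}{mv-s+k}
  \quad\text{for $1\le k\le s$}.
$$
Thus $q_s=r_s$ exactly, while $q_k\to r_s$ for $k<s$ as $m\to\infty$.
The inequalities $r_1/r_s>\dots>r_{s-1}/r_s>1$ are strict, so for
large $m$ the vector $r/q$ satisfies the hypothesis with $s-1$ in
place of $s$. Hence $r=q\cdot(r/q)\in\CR$.
\end{proof}

\begin{prop}\label{prop:concave}
Every strictly decreasing vector $r\in\Q_{>0}^N$ lies in $\CR$.
\end{prop}

\begin{proof}
Fix $0<\theta<\min(1,r_N)$, and let $q$ be a strictly decreasing
rational vector close to $(\theta,\dots,\theta)$. Its entries are
less than $1$, so $q\in\CR$ by Lemma \ref{lem:above} and
\eqref{eqn:rev}. If $q$ is close enough to $(\theta,\dots,\theta)$,
then $r/q$ is strictly decreasing with entries greater than $1$, so
it lies in $\CR$ as well.
\end{proof}

\subsection{The numbers $A(k,p)$}\label{sec:u:convex}

In this subsection $k$ and $p$ are arbitrary positive integers. Set
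\begin{equation}\label{eqn:A}
  A(k,p)=\big\langle s_{(k^p)}^3,\;s_{(k^p)}s_{(k^{2p})}\big\rangle.
\end{equation}

\begin{lem}\label{lem:squares}
We have
$$A(k,p)=\sum_{\alpha,\beta,\gamma\subset(p^k)}
  \big(c^\gamma_{\alpha,\beta}\big)^2.
$$
In particular, $A(k,p)>0$.
\end{lem}

\begin{proof}
Put $R=(p^k)$ and $2R=((2p)^k)$. By \ref{sec:pre:lr}.(5)-(7),
\begin{align*}
  A(k,p) & =\langle s_R^3,\,s_Rs_{2R}\rangle
  =\langle(\Delta s_R)^3,\,s_R\otimes s_{2R}\rangle \\
  & =\sum_{\alpha,\beta,\gamma\subset R}
  \langle s_\alpha s_\beta s_{\gamma^\vee},\,s_R\rangle\,
  \langle s_{\alpha^\vee}s_{\beta^\vee}s_\gamma,\,s_{2R}\rangle.
\end{align*}
For $GL_k(\C)$ we have $V_R=\det^p$ and $V_{2R}=\det^{2p}$. Hence the
first factor of the summand is the dimension of the invariants in
$V_\alpha\otimes V_\beta\otimes V_\gamma^*$, and the second is the
dimension of the invariants in the dual module. Both equal
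$c^\gamma_{\alpha,\beta}$.
\end{proof}

\begin{prop}\label{prop:growth}
For each $k$ there is a constant $v_k>0$ such that
$$A(k,p)\sim v_k\,p^{k^2+1} \quad\text{as $p\to\infty$}.$$
\end{prop}

\begin{proof}
Consider the pairs of real functions on the triangle of Section
\ref{sec:pre:hive} which vanish at $(0,0)$ and agree on its three
sides. Their values identify them with the points of $\R^d$, where
$$d=(3k-1)+2\binom{k-1}{2}=k^2+1.$$
Let $Q\subset\R^d$ consist of the pairs of hives whose common
boundary $(\alpha,\beta,\gamma)$ is formed by weakly decreasing
vectors with entries in $[0,1]$. This is a rational polyhedron, and
by Lemma \ref{lem:squares} and Section \ref{sec:pre:hive},
$$A(k,p)=\#(pQ\cap\Z^d).$$
As $Q$ contains the origin and this number is finite, $Q$ is bounded.

Now let
$$H(i,j)=\frac{2ki+4kj-i^2-ij-j^2}{4k}.$$
In each inequality \eqref{eqn:hive} for $H$, the left side exceeds
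the right side by $1/(4k)$. The boundary of $H$ is
$$\alpha_i=\frac{2k-2i+1}{4k}, \quad
  \beta_i=\frac{3k-2i+1}{4k}, \quad
  \gamma_i=\frac{4k-2i+1}{4k},
$$
and these vectors strictly decrease and have entries in $(0,1)$. So
$(H,H)$ is an interior point of $Q$, and we may take for $v_k$ the
volume of $Q$.
\end{proof}

\begin{exam}
For $k=1$ the sum in Lemma \ref{lem:squares} counts the pairs of
nonnegative integers with sum at most $p$. Hence
$A(1,p)=\binom{p+2}{2}$ and $v_1=1/2$.
\end{exam}

\subsection{Universality theorem}\label{sec:u:thm}

We return to the convention $0\le k\le N$ and combine the last two
subsections.

\begin{prop}\label{prop:all}
We have $\CR=\Q_{>0}^N$.
\end{prop}

\begin{proof}
For each $p$, the sequence $m_k=A(k+1,p)$ is realizable by
\eqref{eqn:A} and Proposition \ref{prop:rect}. Let $q\in\CR$ be its
ratio vector. By Proposition \ref{prop:growth},
$$q_k=\frac{A(k+1,p)}{A(k,p)}\sim\frac{v_{k+1}}{v_k}\,p^{2k+1},
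  \quad 1\le k\le N.
$$
Consequently $q_{k+1}/q_k\to\infty$ as $p\to\infty$, for $1\le k<N$.
Given $r\in\Q_{>0}^N$, the vector $r/q$ is therefore strictly
decreasing for large $p$. It lies in $\CR$ by Proposition
\ref{prop:concave}, and so does $r=q\cdot(r/q)$.
\end{proof}

In terms of Littlewood-Richardson coefficients, this is our main
result.

\begin{thm}\label{thm:univ}
Let $m_0,m_1,\dots,m_N$ be positive integers. There exist positive
integers $n$ and $C$, partitions $\lambda,\mu,\nu\in\Z^n$ and a
subset $I\subset\{1,\dots,n\}$ such that, for $0\le k\le N$, the
vectors $\lambda+k\one_I$ and $\mu-k\one_I$ are partitions and
$$c^\nu_{\lambda+k\one_I,\;\mu-k\one_I}=C\,m_k.$$
\end{thm}

\begin{proof}
By Proposition \ref{prop:all}, some realizable sequence has the same
ratio vector as $(m_k)$, and so equals $(Cm_k)$ for a positive
rational number $C$. Multiplying it by a constant sequence
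(Proposition \ref{prop:product} and Example \ref{exam:kink}), we make
$C$ an integer. Finally, a translation as in \ref{sec:pre:lr}.(1)
turns the finitely many dominant vectors in \eqref{eqn:real} into
partitions.
\end{proof}

\begin{cor}
On a line of direction $\one_I$, a function $f_{\pi,\nu}$ can have
arbitrarily many strict local minima, at each of which its value is
positive and is smaller than both neighbouring values by an
arbitrarily large factor. In particular, it need be neither
log-concave nor unimodal on such a line.
\end{cor}

\begin{proof}
Apply the theorem to the sequence $M,1,M,1,\dots,1,M$ with $M$ large,
and put $\pi=\lambda+\mu$.
\end{proof}

\begin{rem}
The integers $n$ and $C$ in Theorem \ref{thm:univ} depend on the
sequence, and we have not tried to make them small. In particular,
while Theorem \ref{thm:answer} gives the exact rank at which
L-log-concavity first fails, we do not determine the least rank at
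which log-concavity along a line fails.
\end{rem}

\end{document}
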